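\documentclass[leqno,11pt]{amsart}
\usepackage{amsmath,amssymb,esint}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\ld}{\mathcal L}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dv}{div}

\title[Morel-Oswald and differential Harnack inequalities]
{The Morel-Oswald and differential Harnack inequalities from interior estimates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Sirakov and Souplet recently proved a Morel-Oswald inequality with sharp constant, and related differential Harnack inequalities, for general elliptic operators in divergence form. We give a short proof of their main theorem, under the same hypotheses and with the same dependence of the constants. It uses classical interior estimates, one explicit test function and a duality argument. No boundary estimate for elliptic equations is needed.
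\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega\subset\R^n$, $n\ge1$, be a bounded domain of class $C^{1,\bar\alpha}$, and set $d(x)=\mathrm{dist}(x,\partial\Omega)$. We consider nonnegative solutions and supersolutions of $-\ld u=f$, where
\begin{equation}\label{op}
\ld u=\dv(A\nabla u+b_1u)+b_2\cdot\nabla u+cu.
\end{equation}
The matrix $A$ need not be symmetric, and we assume
\begin{gather}
|A|\le\Lambda,\qquad A\xi\cdot\xi\ge\lambda|\xi|^2\quad(\xi\in\R^n),\qquad\lambda>0,\label{ell}\\
A,b_1\in C^\alpha(\Omega),\qquad b_2,c\in L^q(\Omega),\qquad q>n.\label{reg}
\end{gather}
The main theorem of Sirakov and Souplet \cite[Theorem 2.1]{SS}, most of which first appeared in \cite{SS0}, bounds $u/d$ from below and $|\nabla u|/u$ from above. Our purpose is to give a simpler proof of it.

\subsection{The Morel-Oswald estimate}
An inequality of Morel and Oswald, published by Brezis and Cabr\'e \cite{BC}, says that $u\ge C(\Omega)^{-1}d\int_\Omega fd$ whenever $u\ge0$ and $-\Delta u\ge f\ge0$ in a smooth domain. It is a quantitative form of the Hopf-Oleinik lemma; see \cite{AN} for the history of that lemma in divergence form. In \cite{SS} the inequality is extended to \eqref{op} with an explicit constant, which is shown there to be sharp. For instance, if $\Omega=B_R$, $b_1=0$ and $b_2,c$ are bounded, it reads
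$$
\frac{u}{d}\ge e^{-C_0(1+M_0R)}R^{-n}\int_{B_R}fd,\qquad
M_0=[A]_\alpha^{1/\alpha}+\|b_2\|_\infty+\|c\|_\infty^{1/2}.
$$

The proof in \cite{SS} rests on the boundary weak Harnack inequality of Rend\'on, Sirakov and Soares \cite{RSS}. That result already contains the Hopf-Oleinik lemma, and its proof requires $C^1$ estimates up to the boundary and a cube decomposition. One then needs a global version of it with explicit constants, bounds on principal eigenvalues, and a local lemma proved in six steps with four auxiliary Dirichlet problems.

The proof below uses none of these. After a dilation, it has two steps.

\smallskip
\emph{First step.} We test the inequality $-\ld u\ge f$ with $\rho+\rho^{1+\beta}$, where $\rho=\min(d,1)$ and $0<\beta<\alpha$. Convexity produces a favourable term $\int\rho^{\beta-1}u$. All the errors, whether they come from the coefficients or from the boundary, are at most $C\int\rho^{\alpha-1}u$ by the \emph{interior} weak Harnack inequality. Hence $\int fd$ is controlled by the infimum of $u$ on an interior ball.

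\emph{Second step.} The first step needs no continuity of $b_1$ or $b_2$, so it also applies to the adjoint operator. By duality, the estimate for the adjoint is exactly the Hopf-Oleinik lemma for $\ld$.
\smallskip

The auxiliary function and the duality identity in the second step are those of \cite{BC}, also used in \cite{SS}. In those papers the Hopf-Oleinik lemma is the input and the bound on $\int fd$ is the output; we go in the opposite direction. Several other ingredients are classical. Functions such as $d+d^{1+\beta}$ are standard barriers for equations in non-divergence form. Averaging at a scale proportional to $d$ is the idea behind the regularized distance \cite{Lie}. The gradient bound for supersolutions in Lemma~\ref{local} is a known consequence of Moser's method, see e.g.~\cite{Lin}. In a related spirit, Ancona \cite{An} compared Green functions of operators whose difference satisfies a Dini-type condition near the boundary.

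\subsection{Differential Harnack inequalities}
Bounds for $|\nabla\log u|$ with merely bounded potentials go back to Kenig, Silvestre and Wang \cite{KSW}; we refer to \cite{SS} for later work. Given the Morel-Oswald estimate, the bounds of \cite{SS} for $n\ge2$ follow from a short scaling argument given there, which we reproduce. For $n=1$ the bound is independent of $f\ge0$, and this is proved in \cite{SS} by a doubling lemma, a blow-up and a Liouville theorem. Here it follows in a few lines from Lemma~\ref{local}.

\medskip
Section~\ref{sec-main} contains the statements, and Section~\ref{sec-aux} the interior estimates. The Morel-Oswald estimate is proved in Section~\ref{sec-MO} and the differential Harnack estimates in Section~\ref{sec-DHI}. The appendix contains two elementary verifications.

\section{Main results for general operators and domains}\label{sec-main}

\subsection{Notations}
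Throughout, $0<\bar\alpha\le1$, $n<q\le\infty$ and $0<\alpha<\min\{\bar\alpha,1-n/q\}$. The letters $C,C_0$ stand for positive constants depending only on $n,\lambda,\Lambda,q,\alpha,\bar\alpha$. Infima and suprema of measurable functions are essential ones, and $\fint$ denotes an average. We write $D$ for the geodesic diameter of $\Omega$.

Fix $\ell_\Omega,k_\Omega>0$ as follows. For each $\xi\in\partial\Omega$ there are orthonormal coordinates $(y',y_n)$ centred at $\xi$ such that, in the cylinder $\{|y'|<\ell_\Omega,\ |y_n|<\ell_\Omega\}$, the domain is given by $y_n>\psi(y')$, where $\psi(0)=0$, $\nabla\psi(0)=0$ and $[\nabla\psi]_{\bar\alpha}\le k_\Omega$. Let $r_\Omega$ be any number with
$$
0<r_\Omega\le\min\{\ell_\Omega/4,\ (120k_\Omega)^{-1/\bar\alpha}\}.
$$
The number $r_\Omega$ of \cite{SS} is one such choice. Set
$$
\|h\|_{t,r}=\sup_{x\in\Omega}\|h\|_{L^t(\Omega\cap B_r(x))},\qquad
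[h]_{\alpha,r}=\sup_{x\in\overline\Omega}\,[h]_{C^\alpha(\Omega\cap B_r(x))},
$$
$$
\mathcal M(r)=[A]_{\alpha,r}^{\frac1\alpha}+\|b_1\|_\infty+[b_1]_{\alpha,r}^{\frac1{1+\alpha}}
+\|b_2\|_{q,r}^{\frac1{1-n/q}}+\|c\|_{q,r}^{\frac1{2-n/q}}.
$$
As in \cite{SS}, we define
$$
r_0=\sup\bigl\{r>0:\ r\,(r_\Omega^{-1}+\mathcal M(r))\le1\bigr\},\qquad M=\mathcal M(r_0).
$$

For $u\in H^1(\Omega)$, the inequality $-\ld u\ge f$ means that
\begin{equation}\label{weak}
a(u,\varphi):=\int_\Omega(A\nabla u+b_1u)\cdot\nabla\varphi-(b_2\cdot\nabla u+cu)\varphi\ \ge\int_\Omega f\varphi
\end{equation}
for all nonnegative $\varphi\in C_c^\infty(\Omega)$, and similarly for equations. If $n=1$ and $q<2$, this requires $b_2u'\in L^1_{loc}$, which we assume. It is automatic in the class $W^{1,q/(q-1)}$ used in \cite{SS}.

\subsection{Statements}

\begin{thm}[{\cite[Theorem 2.1]{SS}}]\label{main}
Assume \eqref{ell}-\eqref{reg}, let $0\le f\in L^q(\Omega)$, and set $K=r_\Omega^{-1}+M$.
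\begin{itemize}
\item[(i)] If $u\ge0$ and $-\ld u\ge f$ in $\Omega$, then
$$\frac ud\ge e^{-C_0KD}D^{-n}\int_\Omega fd\quad\text{a.e.\ in }\Omega.$$
\item[(ii)] If $u>0$ and $-\ld u=f$ in $\Omega$, and either $f\equiv0$ or $n=1$, then
$$\frac{d|\nabla u|}{u}\le C_0\max\{1,Kd\}\quad\text{in }\Omega.$$
\item[(iii)] If $u>0$ and $-\ld u=f\not\equiv0$ in $\Omega$, then
$$\frac{d|\nabla u|}{u}\le C_0\max\{1,Kd\}+e^{C_0KD}D^n\,\frac{\|f\|_{L^q(\Omega)}}{\int_\Omega fd}\;d^{1-\frac nq}\quad\text{in }\Omega.$$
\end{itemize}
\end{thm}

The global weak Harnack inequality for supersolutions, from which \cite{SS} starts, comes out of our proof as a by-product.

\begin{prop}\label{gwh}
Assume \eqref{ell}-\eqref{reg} and let $0<\tau<1$. If $u\ge0$ and $-\ld u\ge0$ in $\Omega$, then
$$\|u/d\|_{L^\tau(\Omega)}\le e^{CKD}D^{n/\tau}\inf_\Omega\,(u/d),$$
where $C$ also depends on $\tau$.
\end{prop}

The example $u\equiv1$ excludes $\tau=1$. In \cite{RSS,SS}, which also allow a right-hand side of either sign, the exponent is small and unspecified. The full range was obtained in \cite{Si} for operators that can also be written in non-divergence form.

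\section{Auxiliary results}\label{sec-aux}

\subsection{Normalization}
We fix the exponents
$$
p=\frac{\max(n,2)}{1-\alpha},\qquad p'=\frac p{p-1},\qquad s=\frac p{p-2},
$$
so that $1-n/p\ge\alpha$ and $1<p'<s<n/(n-2)_+$. The following reduction is checked in the appendix.

\begin{prop}\label{normal}
Let $r=r_0/2$. Then $1/r\le CK$. Replace $\Omega,u,f$ by $\Omega/r$, $u(r\,\cdot)$, $r^2f(r\,\cdot)$, and, if $n=1$, multiply the equation by a suitable function $\mu$ with $1/C\le\mu\le C$. The new domain admits $\ell_\Omega\ge4$ and $k_\Omega\le1/120$. The new operator is of the form \eqref{op}, satisfies \eqref{ell} with constants depending only on the data, and
\begin{gather}
[A]_{\alpha,1}+\|b_1\|_{p,1}+\|b_2\|_{p,1}+\|c\|_{p/2,1}\le C,\label{N}\\
\|b_1\|_\infty+[b_1]_{\alpha,1}+\|b_2\|_{q,1}+\|c\|_{q,1}\le C.\label{N2}
\end{gather}
\end{prop}

\emph{From now on we work in this normalized setting.} Condition \eqref{N2} will be used only in Section~\ref{sec-DHI}. Under \eqref{N}, the form $a$ is continuous on $H^1(\Omega)$, so \eqref{weak} extends to nonnegative $\varphi\in H^1_0(\Omega)$. The adjoint operator $\ld^*$, with form $a^*(v,\varphi)=a(\varphi,v)$, has coefficients $(A^T,-b_2,-b_1,c)$. Thus \emph{$\ld^*$ also satisfies \eqref{ell} and \eqref{N}}.

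Let $\nu$ be the inner unit normal. The graph representation gives, for $\xi,\xi'\in\partial\Omega$,
\begin{align}
&|\nu(\xi)-\nu(\xi')|\le|\xi-\xi'|^{\bar\alpha}/120&&\text{if }|\xi-\xi'|<4,\label{G1}\\
&B_{t/2}(\xi+t\nu(\xi))\subset\Omega&&\text{if }0<t\le1.\label{G2}
\end{align}
By \eqref{G2}, $D\ge1$, so constants and powers of $D$ can be absorbed in $e^{CD}$. We can also fix a point $x_0\in\Omega$ with $d(x_0)\ge1/2$. If $\pi x$ is a nearest boundary point to $x\in\Omega$, then $x=\pi x+d(x)\nu(\pi x)$, and $\nabla d(x)=\nu(\pi x)$ for a.e.~$x$.

\subsection{Interior estimates}
Here are the only results on elliptic equations that we quote. Let $\ld$ satisfy \eqref{ell} in $B_4$, with $b_1,b_2$ bounded in $L^p(B_4)$ and $c$ bounded in $L^{p/2}(B_4)$. Let $u\in H^1(B_4)$. The constants below depend on these bounds and on $t$.
\begin{itemize}
\item[(a)] If $u\ge0$, $-\ld u\ge0$ and $1\le t<n/(n-2)_+$, then $\|u\|_{L^t(B_2)}\le C\inf_{B_1}u$.
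\item[(b)] If $-\ld u=f$ and $t>1$, then $\sup_{B_1}|u|\le C(\|u\|_{L^t(B_2)}+\|f\|_{L^{p/2}(B_4)})$.
\item[(c)] Let $n\ge2$, and let moreover $A,b_1$ be bounded in $C^\alpha(B_4)$ and $b_2,c$ in $L^q(B_4)$. If $-\ld u=f\in L^q(B_4)$, then $u\in C^1(B_4)$ and $|\nabla u(0)|\le C(\sup_{B_1}|u|+\|f\|_{L^q(B_4)})$.
\end{itemize}
For (a) and (b) see \cite[Theorems 8.17, 8.18 and the end of Section 8.10]{GT} or \cite{Tr}. Since $p>2$, the case $n=1$ follows from the case $n=2$ by adding a dummy variable. For (c) see \cite[Section 8.11]{GT} and \cite[Section 5.5]{Mo}.

\subsection{Supersolutions on interior balls}
For $x\in\Omega$ set
$$
\rho(x)=\min\{d(x),1\},\qquad B(x)=B_{\rho(x)/8}(x),\qquad m_u(x)=\inf_{B(x)}u.
$$
The function $\rho$ is $1$-Lipschitz. Hence, if $|x-y|<\rho(y)/9$, then $y\in B(x)$ and $\rho(x)\le2\rho(y)$. By Fubini's theorem,
\begin{equation}\label{fub}
\int_\Omega g\le C\int_\Omega\Bigl(\fint_{B(x)}g\Bigr)dx\qquad\text{for every measurable }g\ge0.
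\end{equation}

\begin{lem}\label{local}
Let $u\ge0$ and $-\ld u\ge0$ in $\Omega$, and set
$$S=\rho^\alpha|\nabla u|+|b_1|u+\rho\,|b_2||\nabla u|+\rho\,|c|u.$$
Then, for all $x\in\Omega$,
\begin{equation}\label{avg}
\fint_{B(x)}u\le Cm_u(x),\qquad \fint_{B(x)}S\le C\rho(x)^{\alpha-1}m_u(x).
\end{equation}
Consequently,
\begin{equation}\label{err}
\int_\Omega S\le C\int_\Omega\rho^{\alpha-1}u.
\end{equation}
\end{lem}

\begin{proof}
Let $R=\rho(x)/8$ and $m=m_u(x)$. Rescale $B_{4R}(x)$ to $B_4$, keeping the same letters for $u$ and the coefficients. By \eqref{N} and $1-n/p\ge\alpha$,
\begin{equation}\label{small}
\|b_1\|_{L^p(B_4)}+\|b_2\|_{L^p(B_4)}+\|c\|_{L^{p/2}(B_4)}\le CR^\alpha.
\end{equation}
Fix $\theta\in(0,1)$ with $(1+\theta)s<n/(n-2)_+$, and let $v=u+\eps$ with $\eps>0$. By (a), $\|v\|_{L^{(1+\theta)s}(B_2)}\le C(m+\eps)$. Test the inequality with $\eta^2v^{-\theta}$, where $\eta\in C_c^\infty(B_2)$ is a cut-off function equal to $1$ on $B_1$. With $H=1+|b_1|^2+|b_2|^2+|c|$, this gives
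$$
\theta\lambda\int\eta^2v^{-1-\theta}|\nabla u|^2\le C\int\eta H^{1/2}v^{-\theta}|\nabla u|+C\int_{B_2}Hv^{1-\theta}.
$$
By the inequalities of Young and H\"older,
$$
\int_{B_1}v^{-1-\theta}|\nabla u|^2\le C\|H\|_{L^{p/2}(B_2)}\|v^{1-\theta}\|_{L^s(B_2)}\le C(m+\eps)^{1-\theta}.
$$
Since $1/p'=1/2+1/(2s)$, it follows that
$$
\|\nabla u\|_{L^{p'}(B_1)}\le\|v^{-\frac{1+\theta}2}\nabla u\|_{L^2(B_1)}\,\|v^{\frac{1+\theta}2}\|_{L^{2s}(B_1)}\le C(m+\eps).
$$
Letting $\eps\to0$, we get $\|u\|_{L^s(B_1)}+\|\nabla u\|_{L^{p'}(B_1)}\le Cm$. By \eqref{small} and H\"older's inequality,
$$
\int_{B_1}\bigl(R^\alpha|\nabla u|+|b_1|u+|b_2||\nabla u|+|c|u\bigr)\le CR^\alpha m.
$$
Scaling back gives \eqref{avg}, as $\rho$ is comparable to $R$ on $B(x)$. Finally $m_u\le u$ a.e., so \eqref{err} follows from \eqref{fub}.
\end{proof}

We also need the usual Harnack chain argument, which is written out in the appendix.

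\begin{lem}\label{chain}
Let $u\ge0$ and $-\ld u\ge0$ in $\Omega$, and let $0<\delta\le1$. If $d(x),d(y)\ge\delta$, then $m_u(x)\le e^{CD}m_u(y)$, where $C$ also depends on $\delta$.
\end{lem}

\section{Proof of the Morel-Oswald estimate}\label{sec-MO}

The vector field $X=A^T\nabla\rho$ cannot be differentiated, so we replace it by its average
$$V(x)=\fint_{B(x)}X.$$
The next lemma and Lemma~\ref{chain} contain all we need about $\partial\Omega$.

\begin{lem}\label{field}
The field $V$ is bounded and locally Lipschitz, and a.e.\ in $\Omega$
$$
|V-X|\le C\rho^\alpha,\qquad|\nabla V|\le C\rho^{\alpha-1},\qquad V\cdot\nabla\rho\ge\lambda-C\rho^\alpha.
$$
\end{lem}

\begin{proof}
We claim that the essential oscillation of $X$ on $B'=B_{\rho(x)/4}(x)$ is at most $C\rho(x)^\alpha$. If $d(x)\ge1/2$, this holds because $|X|\le\Lambda$. Otherwise $X=A^T(\nu\circ\pi)$ a.e.\ in $B'$. For $y,z\in B'$ we have $|\pi y-\pi z|\le d(y)+|y-z|+d(z)\le3d(x)$, so the claim follows from \eqref{G1} and \eqref{N}.

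The claim gives the first bound at every Lebesgue point of $X$. Next let $\omega_x=|B(x)|^{-1}\mathbf 1_{B(x)}$. If $|x'-x|\le\rho(x)/100$, then $B(x')\subset B'$ and $\|\omega_{x'}-\omega_x\|_{L^1}\le C|x'-x|/\rho(x)$. Hence
$$
|V(x')-V(x)|=\Bigl|\int(\omega_{x'}-\omega_x)(X-V(x))\Bigr|\le C\rho(x)^{\alpha-1}|x'-x|,
$$
which is the second bound. On $\{d<1\}$ we have $X\cdot\nabla\rho\ge\lambda$ a.e., so the third bound follows from the first. On $\{d\ge1\}$ it is trivial.
\end{proof}

The following proposition is the core of the proof. We will use it with $\beta=\alpha/2$, except in the proof of Proposition~\ref{gwh}.

\begin{prop}\label{key}
Assume \eqref{ell} and \eqref{N}, and let $0<\beta<\alpha$. If $u\ge0$ and $-\ld u\ge f\ge0$ in $\Omega$, then
$$
\int_\Omega fd+\int_\Omega\rho^{\beta-1}u\le e^{CD}m_u(x_0),
$$
where $C$ also depends on $\beta$.
\end{prop}

\begin{proof}
Set $h(t)=t+t^{1+\beta}$, $\varphi=h(\rho)\in H^1_0(\Omega)$ and $W=h'(\rho)V$. We have $\rho\le\varphi\le2\rho$ and $|\nabla\varphi|\le3$. Also $|A^T\nabla\varphi-W|=h'(\rho)|X-V|\le C\rho^\alpha$. By \eqref{weak} and \eqref{err},
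\begin{equation}\label{test}
\int_\Omega f\rho\le a(u,\varphi)\le\int_\Omega W\cdot\nabla u+C\int_\Omega S
\le\int_\Omega W\cdot\nabla u+C\int_\Omega\rho^{\alpha-1}u.
\end{equation}
The field $W$ is bounded and locally Lipschitz, and Lemma~\ref{field} gives
\begin{equation}\label{divW}
\dv W=h''(\rho)\,V\cdot\nabla\rho+h'(\rho)\dv V\ge\lambda\beta\rho^{\beta-1}-C\rho^{\alpha-1}.
\end{equation}

To integrate by parts, let $\zeta_\eps=\min\{1,(\rho/\eps-1)_+\}$. For small $\eps$ we have $W\cdot\nabla\zeta_\eps\ge0$, by the third bound in Lemma~\ref{field}. Since $u\ge0$,
$$
\int_\Omega\zeta_\eps u\dv W=-\int_\Omega\zeta_\eps W\cdot\nabla u-\int_\Omega u\,W\cdot\nabla\zeta_\eps\le-\int_\Omega\zeta_\eps W\cdot\nabla u.
$$
As $\beta<\alpha$, \eqref{divW} implies $\dv W\ge\frac12\lambda\beta\rho^{\beta-1}-C$. So Fatou's lemma applies as $\eps\to0$, and yields
$$\int_\Omega u\dv W\le-\int_\Omega W\cdot\nabla u<\infty.$$
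In particular $\rho^{\beta-1}u$ is integrable. Combining this with \eqref{test} and \eqref{divW}, we obtain
$$
\int_\Omega f\rho+\frac{\lambda\beta}2\int_\Omega\rho^{\beta-1}u
\le\int_\Omega\Bigl(C\rho^{\alpha-1}-\frac{\lambda\beta}2\rho^{\beta-1}\Bigr)u\le C\int_{\{d\ge\delta\}}u,
$$
where $\delta\in(0,1/2]$ is chosen so that the bracket is negative for $\rho<\delta$.

If $B(x)$ meets $\{d\ge\delta\}$, then $d(x)\ge\delta/2$. By \eqref{fub}, \eqref{avg} and Lemma~\ref{chain},
$$
\int_{\{d\ge\delta\}}u\le C|\Omega|\sup_{d(x)\ge\delta/2}m_u(x)\le CD^ne^{CD}m_u(x_0).
$$
Since $d\le D\rho$, the proposition follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(i)]
{\bf Step 1.} \emph{We may assume that $a$ is coercive.}
Let $v\in H^1_0(\Omega)$ and $H=|b_1|^2+|b_2|^2+|c|$, both extended by zero. On a unit cube $Q$ the embedding $H^1(Q)\subset L^{2s}(Q)$ is compact, so \eqref{N} gives
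$$
\int_QHv^2\le C\|v\|^2_{L^{2s}(Q)}\le\eps\int_Q|\nabla v|^2+C_\eps\int_Qv^2.
$$
By Young's inequality, $a(v,v)\ge\frac\lambda2\int|\nabla v|^2-C\int Hv^2$. Summing over a grid of cubes, we get $a(v,v)\ge\frac\lambda4\int|\nabla v|^2-C_1\int v^2$. Now replace $c$ by $c-C_1-1$. This preserves \eqref{N} and, since $u\ge0$, the inequality $-\ld u\ge f$. We then have
\begin{equation}\label{coer}
a(v,v)\ge\frac\lambda4\int_\Omega|\nabla v|^2+\int_\Omega v^2,\qquad v\in H^1_0(\Omega).
\end{equation}
By the Lax-Milgram theorem, the Dirichlet problems for $\ld$ and $\ld^*$ are solvable in $H^1_0(\Omega)$. Testing with the negative part shows that nonnegative data give nonnegative solutions.

\smallskip
{\bf Step 2.} \emph{Duality.}
Let $B=B(x_0)$, and let $w\in H^1_0(\Omega)$ solve $-\ld w=\mathbf 1_B$. Given $0\le g\in L^\infty(\Omega)$, let $v\in H^1_0(\Omega)$ solve $-\ld^*v=g$. Proposition~\ref{key}, applied to $\ld^*$ and $v$, gives
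$$
\int_\Omega gw=a(w,v)=\int_Bv\ge|B|\,m_v(x_0)\ge e^{-CD}\int_\Omega gd.
$$
Since $g$ is arbitrary, $w\ge e^{-CD}d$ a.e.\ in $\Omega$.

\smallskip
{\bf Step 3.} \emph{Comparison.}
By \eqref{coer}, $\|w\|_{L^2(\Omega)}\le C$, so $w\le C_2$ on $B$ by (b). Let $\kappa=m_u(x_0)/C_2$ and $z=(\kappa w-u)_+$. Then $z\in H^1_0(\Omega)$ because $0\le z\le\kappa w$, and $z=0$ on $B$. Therefore
$$
a(z,z)=a(\kappa w-u,z)=\kappa\int_Bz-a(u,z)\le0,
$$
and $z=0$ by \eqref{coer}. Thus $u\ge\kappa w$, and Step 2 gives
\begin{equation}\label{hopf}
u/d\ge e^{-CD}m_u(x_0)\quad\text{a.e.\ in }\Omega.
\end{equation}
Applying Proposition~\ref{key} to $\ld$ and $u$, we conclude that
\begin{equation}\label{MO}
\frac ud\ge e^{-CD}\int_\Omega fd.
\end{equation}
In the original variables this reads $u/d\ge e^{-CD/r}r^{-n}\int_\Omega fd$. Since $r\le D$ and $1/r\le CK$, assertion (i) follows.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{gwh}]
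Take $\beta=\min\{\alpha/2,1-\tau\}$. If $m_u(x_0)=0$, then $u=0$ by Proposition~\ref{key}, so we may assume $m_u(x_0)=1$. We have $(u/d)^\tau\le(u+1)\rho^{\beta-1}$. Apply Proposition~\ref{key} to $u$, and to the constant $1$ with the operator $\dv(A\nabla\cdot)$. This gives $\int_\Omega(u/d)^\tau\le e^{CD}$. We conclude by \eqref{hopf} and scaling back.
\end{proof}

\section{Proof of the differential Harnack estimates}\label{sec-DHI}

\begin{proof}[Proof of Theorem~\ref{main}(ii)-(iii)]
Fix $x\in\Omega$ and let $R=\rho(x)/8$.

\smallskip
{\bf Case 1: $n\ge2$.} We argue as in \cite[Section 5]{SS}. Rescale $B_{4R}(x)$ to $B_4$. By \eqref{N} and \eqref{N2} we may apply (c), then (b) and (a) with $t=s$. This gives
$$R|\nabla u(x)|\le Cu(x)+CR^{2-n/q}\|f\|_{L^q(\Omega)}.$$
Since $d/\rho=\max\{1,d\}$, it follows that
$$
\frac{d|\nabla u|}u\le C\max\{1,d\}+C\,d^{1-n/q}\,\|f\|_{L^q(\Omega)}\,\frac du.
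$$
If $f\not\equiv0$, we bound $d/u$ by \eqref{MO}. In the original variables the two terms are then at most
$$
C\max\{1,d/r\}\qquad\text{and}\qquad e^{CD/r}r^n\,\frac{\|f\|_{L^q(\Omega)}}{\int_\Omega fd}\;d^{1-n/q}.
$$
This proves (ii) and (iii), because $r\le D$ and $1/r\le CK$.

\smallskip
{\bf Case 2: $n=1$.} The flux $F=Au'+b_1u$ satisfies $-F'=f+g$, where $g=b_2u'+cu$. In particular $F$ and $u'$ are continuous. By \eqref{avg} and $m_u(x)\le u(x)$,
$$
\int_{B(x)}|F|\le Cu(x),\qquad\int_{B(x)}|g|\le Cu(x)/R.
$$
Let $I=B_{R/2}(x)$, and let $\eta\in C_c^\infty(B(x))$ satisfy $0\le\eta\le1$, $\eta=1$ on $I$ and $|\eta'|\le C/R$. Since $f\ge0$,
$$
\int_If\le\int f\eta=\int(F\eta'-g\eta)\le Cu(x)/R.
$$
Therefore
$$
|F(x)|\le\fint_I|F|+\int_I|F'|\le\fint_I|F|+\int_I(f+|g|)\le Cu(x)/R.
$$
As $A\ge\lambda$ and $|b_1|\le C$, we get $d|u'|/u\le C\max\{1,d\}$. Scaling back gives (ii), which contains (iii) in this case.
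\end{proof}

\section{Appendix}

\subsection{Proof of Proposition~\ref{normal}}
We first check that $\mathcal M(2r_0)\le C\mathcal M(r_0)$. For the Lebesgue norms, cover $\Omega\cap B_{2r_0}(x)$ by $C(n)$ balls of radius $r_0$ centred in $\Omega$. For the H\"older brackets, take $y,z\in\Omega$ with $|y-z|<4r_0\le4r_\Omega$. These points are joined in $\Omega$ by a path of length at most $2|y-z|$. Indeed, if the segment $[y,z]$ contains some $\xi\in\partial\Omega$, it lies in the cylinder at $\xi$, and we lift it above the graph, whose slope there is at most $1/30$. Cutting the path into eight equal pieces gives $[h]_{\alpha,2r_0}\le8[h]_{\alpha,r_0}$.

By the definition of $r_0$, we have $1<2r_0(r_\Omega^{-1}+\mathcal M(2r_0))\le Cr_0K$. So $r=r_0/2$ satisfies $1/r\le CK$. Since $\mathcal M$ is nondecreasing, we also have $r\le r_\Omega$ and $r\mathcal M(r)\le1$.

The dilation replaces $\ell_\Omega$ by $\ell_\Omega/r\ge4$ and $k_\Omega$ by $r^{\bar\alpha}k_\Omega\le1/120$. The new coefficients are $A(r\,\cdot)$, $rb_i(r\,\cdot)$ and $r^2c(r\,\cdot)$. For them, $r\mathcal M(r)\le1$ implies that $[A]_{\alpha,1}$ and each term in \eqref{N2} are at most $1$. If $n\ge2$, then $p<q$ and \eqref{N} follows.

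If $n=1$, we only have $p/2<q$, so we remove the unbounded part of $b_2$. Divide $\Omega$ into intervals $J$ with lengths in $[1/2,1]$. Let $\sigma$ vanish at their endpoints and satisfy $\sigma'=b_2/A-\fint_Jb_2/A$ in each $J$. Then
$$\|\sigma\|_\infty+[\sigma]_{\alpha,1}+\|\sigma'\|_{q,1}+\|b_2-A\sigma'\|_\infty\le C.$$
Let $\mu=e^\sigma$. If $-\ld u\ge f$, the derivative of $Au'+b_1u$ is a Radon measure. The product rule therefore applies, and gives
$$
\mu\,\ld u=(\mu Au'+\mu b_1u)'+\mu(b_2-A\sigma')u'+\mu(c-b_1\sigma')u.
$$
Both first order coefficients are now bounded, and the new operator satisfies \eqref{ell}, \eqref{N} and \eqref{N2}.\qed

\subsection{Proof of Lemma~\ref{chain}}
Following a path from $x$ to $y$ of length at most $2D$, choose $z_0=x,z_1,\dots,z_N=y$ in $\Omega$ with $|z_{i+1}-z_i|\le\delta/100$ and $N\le1+200D/\delta$. Push these points inwards by setting
$$z_i^*=z_i+(\delta-d(z_i))_+\,\nu(\pi z_i).$$
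The endpoints do not move, and \eqref{G2} shows that $z_i^*\in\Omega$ and $d(z_i^*)\ge\delta/2$. If $d(z_i),d(z_{i+1})<\delta$, then $|\pi z_{i+1}-\pi z_i|<3$, and \eqref{G1} gives
$$|z_{i+1}^*-z_i^*|\le2|z_{i+1}-z_i|+\delta/40<\delta/20.$$
Otherwise one of the two points does not move, and the same bound holds without the term $\delta/40$. The balls $B(z_i^*)$ have radii in $[\delta/16,1/8]$, so $E_i=B(z_i^*)\cap B(z_{i+1}^*)$ contains a ball of radius $\delta/80$. By \eqref{avg},
$$
m_u(z_i^*)\le\fint_{E_i}u\le C\fint_{B(z_{i+1}^*)}u\le Cm_u(z_{i+1}^*).
$$
Iterating this $N$ times proves the lemma.\qed

\end{document}
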